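\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\br{\boldsymbol\rho}
\newcommand\be{\mathbf e}

\begin{document}

\title{Chaotic invasion fronts in a lattice endemic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an infection introduced at one site of the SIR lattice system with births and deaths. For an open set of parameters, it spreads at the minimal wave speed through a layer of bounded width and leaves the endemic state behind. We prove that the motion inside this layer can be chaotic: by varying only the initial amount of infection, one obtains an arbitrary sequence of peak counts at the successive sites. Thus localized outbreaks need not approach a traveling wave, and the transition fronts can have arbitrarily large topological entropy.
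\end{abstract}

\maketitle

\section{Introduction}

We study the lattice dynamical system
\begin{equation}\label{SI}
\left\{\begin{aligned}
\dot s_n&=\Delta s_n+\mu-\mu s_n-\beta s_ni_n,\\
\dot i_n&=d\,\Delta i_n+\beta s_ni_n-(\mu+\gamma)i_n,
\end{aligned}\right.\qquad n\in\Z,
\end{equation}
where $\Delta f_n=f_{n+1}+f_{n-1}-2f_n$. The unknowns are the densities of susceptibles and infectives at site $n$. The positive constants $d,\mu,\beta,\gamma$ are the rates of migration of infectives, of birth and death, of transmission and of recovery. We assume that $\sigma:=\beta/(\mu+\gamma)>1$. Besides the disease-free state $(1,0)$, there is then the endemic state
$$(s^*,e^*)=\Big(\frac1\sigma,\frac\mu\beta(\sigma-1)\Big),$$
which attracts every positive solution when migration is absent \cite{KW}.

Chen, Guo and Hamel \cite{CGH} proved that traveling waves $(s_n,i_n)(t)=(\phi,\psi)(n+ct)$ issuing from $(1,0)$ exist exactly for the speeds
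\begin{equation}\label{cstar}
c\ge c^*:=\min_{\lambda>0}\frac{d(e^\lambda+e^{-\lambda}-2)+\beta-\mu-\gamma}{\lambda}.
\end{equation}
They asked whether the waves tend to $(s^*,e^*)$ behind the front, and this was answered positively in \cite{ZL,ZWL}. The interest of these waves rests on the expectation that they describe actual epidemics: a localized infection should develop into a wave of speed $c^*$, as it does for the Fisher--KPP equation. We show that this expectation can fail for \eqref{SI}, and that chaos can take its place.

By the \emph{outbreak of size $a>0$} we mean the solution of \eqref{SI} with
$$s_n(0)=1\ \ (n\in\Z),\qquad i_0(0)=a,\qquad i_n(0)=0\ \ (n\ne0).$$
It is even in $n$. A \emph{peak} at site $n$ is a time at which $s_n=s^*$ and $\dot s_n<0$, so that the local growth rate of the infection turns negative. We denote the successive peaks by $t_{n,1}<t_{n,2}<\cdots$ and set
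$$N_n:=\#\{k:\ t_{n,k}<t_{n+1,2}\}.$$
This is the number of epidemics at site $n$ before the second epidemic at site $n+1$. For a traveling wave it does not depend on $n$.

\begin{theorem}\label{main}
Let $\sigma_0\in(1,3/2)$, let $0<a_-<a_+\le1$, and let $M\ge2$ be an integer. There are an integer $N$ and an open set of parameters $(d,\mu,\beta,\gamma)$, containing points with $\sigma=\sigma_0$, on which the following statements hold.
\begin{enumerate}
\item[(i)] For every sequence $(\omega_n)_{n\ge1}$ in $\{1,\dots,M\}$, there is an outbreak of size $a\in[a_-,a_+]$ such that
$$N_n=N+\omega_n\quad\text{for all }n\ge1.$$
\item[(ii)] Every outbreak of size $a\in[a_-,a_+]$ satisfies $n/t_{n,1}\to c^*$ as $n\to+\infty$. The gaps $t_{n+1,1}-t_{n,1}$, $n\ge0$, lie between two positive constants, and
\begin{equation}\label{width}
(s_n,i_n)(t)\to\begin{cases}(1,0)&\text{as }t-t_{n,1}\to-\infty,\\ (s^*,e^*)&\text{as }t-t_{n,1}\to+\infty,\end{cases}
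\end{equation}
uniformly in $n$ and $a$.
\item[(iii)] Let $\mathcal F$ be the set of locally uniform limits, along sequences $n\to+\infty$, of translates $(s_{n+\cdot},i_{n+\cdot})(t_{n,1}+\cdot)$ of the outbreaks constructed in {\rm(i)}. Then $\mathcal F$ is a compact set of positive entire solutions satisfying \eqref{width}. Moving the origin to $(1,t_{1,1})$ defines a homeomorphism of $\mathcal F$. The map to $(N_n-N)_{n\in\Z}$ is a continuous semiconjugacy from this homeomorphism onto the full shift on $\{1,\dots,M\}^{\Z}$. In particular, its topological entropy is at least $\ln M$.
\end{enumerate}
\end{theorem}

Thus the speed of the epidemic and its final state are the expected ones, while its profile need not settle. The elements of $\mathcal F$ are transition fronts in the sense of \cite{BH}. If $(\omega_n)$ is the Thue--Morse sequence, in which no block occurs three times in a row, then no limit of the translates of the outbreak is a traveling wave, or even a periodically pulsating front. The counted peaks are pronounced: the ratio $i_n/e^*$ can be made arbitrarily large at each of them and arbitrarily small between them, see \eqref{trans}.

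The mechanism is as follows. When the infectious period is short, a multiple of $-\ln i_n$ moves like the height of a damped ball bouncing on a floor, each bounce being an epidemic. The migration of susceptibles couples neighboring balls. The slow bounces of the newly infected site kick the fast bounces of the previous one and amplify differences in their phase. The previous site acts back very weakly, but enough to pass this sensitivity on. Every site comes to rest, while the instability travels with the front.

We now mention related work. Convergence to the minimal wave for scalar equations goes back to Kolmogorov, Petrovsky and Piskunov and to Bramson \cite{B}; for lattices see \cite{BFRZ,Hu}. For non-cooperative epidemic systems, existence of waves has been extended in many directions, recently in \cite{CW,ZSR}, and stability results for equal dispersal rates are given in \cite{GS}. Chaos is known in the SIR model with seasonal forcing \cite{BRR}. It has been observed numerically behind invasions with oscillatory kinetics \cite{SLF}, and studied for fronts of multi-component FitzHugh--Nagumo systems \cite{CHR}. System \eqref{SI}, in contrast, is autonomous, homogeneous and monostable, and its kinetics has a Lyapunov function. We know of no earlier proof of chaotic fronts in such a setting. Our argument borrows three ideas: the fast--slow description of recurrent epidemics in one population (see \cite{JKPS}), the chaos of a ball on a vibrating table \cite{Ho}, and the stretching of paths in topological horseshoes \cite{KY}.

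\begin{remark}
The parameters that we obtain are extreme: $\mu$ and $\gamma/\mu$ are large, and $d$ is exponentially small in $\gamma$. Each finite word of counts occurs for a whole interval of sizes $a$, but we make no claim about the infinite sequence produced by a Lebesgue-typical $a$. The condition $\sigma<3/2$ is needed in our proof, and we do not claim that it is necessary.
\end{remark}

\noindent\textbf{Outline of the paper.} Section~\ref{s2} contains estimates that are uniform along the whole invasion, and derives a limiting impact problem. Part (i) is proved in Section~\ref{s3}, where the analysis of the impact problem is postponed to the second subsection. Parts (ii) and (iii) are proved in Sections~\ref{s4} and~\ref{s5}.

\section{Preliminaries}\label{s2}

We take $\mu t$ as the new time and replace the four parameters by $\sigma,\kappa,\tau,L$, where
$$b=\sigma-1,\qquad \kappa=\frac1\mu,\qquad \Lambda=1+2\kappa,\qquad L=\frac{\mu+\gamma}{\mu},\qquad \delta=\frac d\mu=e^{-Lb\tau}.$$
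We fix $\sigma\in(1,3/2)$ and then take, \emph{in this order}, $\kappa$ small, $\tau$ large and $L$ large. In this section, constants and smallness conditions are locally uniform in $(\sigma,\kappa,\tau)$. Constants never depend on $L$, on the site, or on $a\in[a_-,a_+]$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

Set
$$u_n=\sigma s_n,\quad v_n=u_n-1,\quad p_n=b-v_n,\quad I_n=\frac\beta\mu i_n,\quad y_n=-\frac{\ln I_n}L .$$
Then $I_0(0)=\sigma La$ and
\begin{equation}\label{sc}
\dot v_n=b+\kappa(v_{n-1}+v_{n+1})-\Lambda v_n-u_nI_n,\qquad \dot I_n=\delta\Delta I_n+Lv_nI_n .
\end{equation}
The first equation also reads $\dot p_n=\kappa\Delta p_n-p_n+u_nI_n$. We have $0<u_n\le\sigma$, and $I_n>0$ for $t>0$. The function $w=u+I/L$ satisfies $w(0)\le3$ and $\dot w\le\delta\Delta w+2-L(w-\sigma)$. Hence
\begin{equation}\label{bd}
I_n\le3L,\qquad y_n\ge-\frac{\ln(3L)}L,\qquad \dot y_n\le-v_n+\frac{2\delta}L .
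\end{equation}
Since $|v_n|\le1$, the function $I_n/I_0(0)$ is within a factor $e^{Lt}$ of the heat kernel $e^{-2\delta t}\sum_k(\delta t)^{n+2k}/(k!(n+k)!)$. Therefore
\begin{equation}\label{crude}
\frac{I_{n+1}}{I_n}\le\frac{\delta te^{2Lt}}{n+1}\qquad(n\ge0,\ t>0).
\end{equation}
In particular $I_n$ and $p_n$ tend to $0$ as $n\to\infty$, locally uniformly in time.

\subsection{Arrival times}

For a small $\eta\in(0,b/1000)$ and $n\ge0$, put
$$T_n=\inf\{t:\ \max_{m\ge n}p_m(t)\ge\eta\},\qquad P_n(t)=\int_0^tp_n,\qquad \Pi_n=P_n(T_n).$$
The sequence $T_n$ is nondecreasing and tends to $+\infty$. Also $T_0\asymp1/L$, because $I_n\le3L$ for all $n$ and $I_0\ge La_-$ on $[0,T_0]$.

\begin{lemma}\label{after}
There are $C_0$ and $\eta$, depending only on $\sigma$, with the following property. If $T_n<\infty$ and $p_n(T_n)=\eta$, then $I_n(T_n)\ge\eta bL/6$,
$$I_n(t)\le3Le^{-Lb(T_n-t)/2}\ \text{ for }t\le T_n,\qquad y_n(t)\le C_0\ \text{ and }\ p_n(t)\ge\eta\ \text{ for }t\ge T_n .$$
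\end{lemma}

\begin{proof}
On $[0,T_n]$ we have $\dot I_n\ge LbI_n/2$, which gives the upper bound on $I_n$. Moreover $\dot p_n\le3\kappa-p_n+\sigma I_n$, so $\eta\le3\kappa+3I_n(T_n)/(Lb)$. This gives the lower bound when $\kappa\le\eta/6$. After $T_n$, the function $I_n$ increases as long as $v_n\ge b/4$. Thus $v_n$ decreases monotonically from $b-\eta$ to $b/4$.

On an interval where $y_n\ge1$ we have $\dot v_n\ge\Lambda(3b/4-v_n)$. After a time depending only on $\sigma$, we get $v_n\ge b/2$, and $y_n$ decreases on the rest of the interval. Since $y_n(T_n)<0$ and $\dot y_n\le2$, it follows that $y_n\le C_0$, with $C_0$ independent of $\eta$.

Finally $\dot p_n\ge-2p_n$. If $p_n$ returned to $\eta$, its last passage from $3b/4$ to $\eta$ would take a time at least $\frac12\ln(3b/4\eta)$, during which $\dot y_n\le-b/5$. For small $\eta$ this contradicts $-1\le y_n\le C_0$.
\end{proof}

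We assume from now on that $b\tau\ge C_0+4$. In the situation of Lemma~\ref{after},
\begin{equation}\label{Rsmall}
R_n:=\delta\,\frac{I_{n-1}+I_{n+1}}{I_n}\le e^{-L}\quad\text{for }t\ge T_n .
\end{equation}

\begin{lemma}\label{edge}
For all $n\ge0$ we have $T_n<\infty$, $p_n(T_n)=\eta$ and $|T_{n+1}-T_n-\tau|\le\tau/100$. For $t\le T_n$ and $m\ge n$,
\begin{equation}\label{ahead}
I_m\le3Le^{-L(m-n)},\qquad p_m\le\eta e^{n-m},\qquad P_m\le\frac{b\tau}{250}e^{n-m}.
\end{equation}
Moreover,
\begin{equation}\label{gapL}
b(T_{n+1}-T_n)=b\tau+\Pi_{n+1}-\Pi_n+O(L^{-1}\ln^2L).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar t$ be the supremum of the times $t$ such that, for all $m\ge0$,
\begin{equation}\label{boot}
I_{m+1}\le e^{-L}I_m\ \text{ on }[0,\min(t,T_m)],\qquad \min(t,T_{m+1})\le T_m+2\tau .
\end{equation}
By \eqref{crude}, $\bar t\ge1$. We work at times $t\le\bar t$ and improve both inequalities.

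\emph{Step 1: decay ahead of the front.} The first bound in \eqref{ahead} follows from \eqref{bd} and \eqref{boot}. It makes $\eta e^{n-m}$ a supersolution for $p_m$ on $\{m\ge n+1,\ t\le T_n\}$, which gives the second bound. Summing over the gaps gives $P_m\le4\tau\eta e^{n-m}$, hence the third. In particular, if $T_n\le\bar t$, then $p_n(T_n)=\eta$, $T_{n+1}>T_n$, and Lemma~\ref{after} applies.

\emph{Step 2: monotonicity.} The differences $q_m=v_{m+1}-v_m$ satisfy
$$\dot q_m=\kappa\Delta q_m-(1+I_{m+1})q_m+u_m(I_m-I_{m+1}).$$
Apply the maximum principle first on $[0,T_0]$ for $m\ge0$, with $q_{-1}=-q_0$. Then apply it on each $[T_n,T_{n+1}]$ for $m\ge n+1$, where $q_n\ge0$ because $p_n\ge\eta\ge p_{n+1}$. We obtain $q_m\ge0$ for $t\le T_{m+1}$.

Next, $U_m=mI_m-\delta t(I_{m-1}-I_{m+1})$ vanishes for $t=0$ and for $m=0$, and
$$\dot U_m=\delta\Delta U_m+Lv_mU_m+\delta tL(q_{m-1}I_{m-1}+q_mI_{m+1}).$$
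For $n\ge1$ and $t\in[T_n,T_{n+1}]$ we have $U_n\ge ne^{-C_0L}-15n\tau L\delta>0$. The same successive comparisons give $U_m\ge0$ for $t\le T_m$. Hence
\begin{equation}\label{Rbd}
R_m\le m/t+2\delta\quad\text{for }0<t\le T_m .
\end{equation}

\emph{Step 3: steepness.} Let $z_m=\delta^{-m}I_m\exp(2\delta t-Lbt+LP_m)$, so that $\dot z_m=R_mz_m$. For $m\ge1$ put
$$\xi_m=\frac{z_m}{z_{m-1}}=\frac{\zeta_mI_m}{\delta I_{m-1}},\qquad \zeta_m=e^{-L(P_{m-1}-P_m)} .$$
For $t\le T_m$, Step 2 gives $0\le1-\zeta_m\le LP_{m-1}$. We have
\begin{equation}\label{xi}
\dot\xi_m=\zeta_m-\xi_m\frac{\delta I_{m-2}}{I_{m-1}}+\delta\xi_m\Big(\frac{I_{m+1}}{I_m}-\frac{I_m}{I_{m-1}}\Big).
\end{equation}
We claim that, for $t\in[T_n,T_{n+1}]$ and $m\ge n+1$,
$$\xi_m<\bar\xi_m:=8\tau+F_m,\qquad F_m=L^2\exp\Big(n-m+\frac{t-T_n}{2\tau}\Big).$$
By \eqref{crude}, $\xi_m<1$ on $(0,T_0]$, and $\xi_m\to0$ as $m\to\infty$ locally uniformly in time. The barrier does not decrease when $n$ changes. If the claim failed, there would thus be a first contact, at which $\dot\xi_m\ge F_m/(2\tau)$.

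If $m\le n+2$, this contradicts the bound $\dot\xi_m\le2$ given by \eqref{xi}. Let $m\ge n+3$. The first two terms of \eqref{xi} add up to at most
$$1-\zeta_{m-1}\bar\xi_m/\bar\xi_{m-1}\le1-\zeta_{m-1}+F_m/(4\tau).$$
Since $I_m/I_{m-1}\ge\delta\xi_m\ge\delta\xi_{m+1}=\zeta_{m+1}I_{m+1}/I_m$, the last term is at most $1-\zeta_{m+1}$. By \eqref{ahead}, $\dot\xi_m\le F_m/(4\tau)+CLe^{n-m}$, again a contradiction. The claim follows.

Consequently $\xi_m\le2L^2$ for $t\le T_m$. For the same times,
$$I_{m+1}/I_m\le2L^2\delta e^{LP_m}\le e^{-2L},$$
which improves the first inequality in \eqref{boot}.

\emph{Step 4: the gaps.} For $t\in[T_n,T_{n+1}]$, the definition of $z_m$ gives
\begin{equation}\label{zz}
\frac1L\ln\frac{z_{n+1}(t)}{z_n(T_n)}=b\tau-b(t-T_n)-y_{n+1}(t)+P_{n+1}(t)-\Pi_n+O\Big(\frac{\ln L}L\Big).
\end{equation}
By Step 3 and \eqref{Rsmall}, $z_{n+1}(t)\le4L^2z_n(T_n)$. Taking $t=T_{n+1}$ shows that every completed gap is at least $0.99\tau$.

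For the opposite bound, let $k=\lceil\ln L\rceil$. Put $t'=T_{n-k}$ if $n>2k$, and $t'=T_0$ otherwise. In both cases \eqref{ahead}, \eqref{Rbd} and the bounds on the gaps give
$$LP_n(t')\le C,\qquad R_{n+1}(t')\le CL\ln L,\qquad\int_{t'}^{T_n}R_n\le n\ln\frac{T_n}{t'}+1\le C\ln^2L .$$
Since $z_{n+1}$ increases and $\xi_{n+1}\ge\zeta_{n+1}/R_{n+1}$, we get
$$z_{n+1}(t)\ge\xi_{n+1}(t')z_n(t')\ge e^{-C\ln^2L}z_n(T_n).$$
The left side of \eqref{zz} is therefore $O(L^{-1}\ln^2L)$. This gives \eqref{gapL} and $t-T_n\le1.01\tau$.

Both inequalities in \eqref{boot} are now improved. By \eqref{crude}, only finitely many $m$ matter on a bounded time interval. Hence $\bar t=\infty$.
\end{proof}

\subsection{An auxiliary impact problem}

Let $g(u)=u-1-\ln u$. For $v>0$ define $\Phi(v)\in(0,1)$ by $g(1-\Phi(v))=g(1+v)$. This is the Kermack--McKendrick final size relation. The function $\Phi$ is increasing and smooth up to $0$, and $\Phi(v)=v-\frac23v^2+O(v^3)$.

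\begin{definition}
A \emph{chain} has as its set of sites either $\Z$ or $\{0,1,\dots\}$. It consists of times $T_n$ and functions $v_n,y_n,P_n$, with $-1<v_n\le b$ and $\dot P_n=p_n:=b-v_n$, subject to the following conditions.
\begin{enumerate}
\item[(C1)] For $t<T_n$: $p_n=\kappa\Delta P_n-P_n$, $p_n\le\eta$ and $0\le P_n\le b\tau/250$.
\item[(C2)] For $t\ge T_n$: $y_n$ is continuous and $0\le y_n\le C_0$. Its zeros $T_n=t_{n,1}<t_{n,2}<\cdots$, called \emph{impacts}, do not accumulate. On the \emph{flights} between them,
$$\dot y_n=-v_n,\qquad\dot v_n=b+\kappa(v_{n-1}+v_{n+1})-\Lambda v_n .$$
At an impact, $v_n(t^-)>0$ and $v_n(t^+)=-\Phi(v_n(t^-))$. We call $-v_n(t^+)$ the \emph{take-off speed}.
\item[(C3)] The gaps $\tau_n=T_{n+1}-T_n$ satisfy $|\tau_n-\tau|\le\tau/100$ and $b\tau_n=b\tau+\Pi_{n+1}-\Pi_n$, where $\Pi_n=P_n(T_n)$.
\end{enumerate}
In a one-sided chain we set $v_{-1}=v_1$, $T_0=0$, and $p_n=P_n=0$ for $t<0$. Its site $0$ is called the \emph{source}. The first take-off speed $w$ of the source is given instead by $g(1-w)=g(\sigma)+\sigma a$, for some $a\in[a_-,a_+]$. All other sites, in either kind of chain, are \emph{ordinary}.
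\end{definition}

All take-off speeds are at most a constant $\bar w(\sigma)<1$, and $v_n\ge-\bar w$. For a chain or an outbreak, we define the \emph{phase} of site $n$ by $\theta_n(t_{n,k})=k$ and
$$\theta_n(t)=k+\frac12+\frac{v_n}{2\sqrt{v_n^2+2b\max(y_n,0)}}\qquad(t_{n,k}<t<t_{n,k+1}).$$
Let $\{\theta\}$ be the fractional part of $\theta$ and $h(\theta)=4\{\theta\}(1-\{\theta\})$. In a chain, $\theta_n$ is continuous and
\begin{equation}\label{hh}
h(\theta_n)=\frac{2by_n}{v_n^2+2by_n}.
\end{equation}

\begin{lemma}\label{limit}
For every $S>0$ there is $c>0$ such that, for large $L$ and $t\in[T_n,T_n+S]$, an outbreak satisfies
\begin{equation}\label{trans}
|v_n|\le c\ \Longrightarrow\ \big(y_n\ge c,\ \dot v_n\ge b/2\big)\ \text{ or }\ \big(I_n\ge cL,\ \dot v_n\le-cL/2\big).
\end{equation}
In this time range the peaks are continuous in $a$, and the phase is continuous in $(t,a)$.

Consider a sequence of outbreaks with $L\to\infty$ and $(\sigma,\kappa,\tau,a)$ convergent, either untranslated or translated by $(n,T_n)$ with $n\to\infty$. A subsequence converges to a one-sided or two-sided chain, respectively. At each site $m$, the $k$-th peak tends to the $k$-th impact, and the phase converges locally uniformly on $(T_m,\infty)$.
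\end{lemma}

\begin{proof}
We omit the index of the site and write $G=b+\kappa(v_{n-1}+v_{n+1})$. The function $H=g(u)+I/L$ satisfies
$$\dot H=\frac vu(G-\Lambda v)+O(\delta)\le C .$$
Hence $u$ is bounded below on $[0,T_n+S]$, and $H$ is uniformly Lipschitz there. After $T_n$ we have $\dot y=-v+o(1)$ by \eqref{Rsmall}. So $E=H+Gy$ satisfies
$$\dot E=-(G+\Lambda)\frac{v^2}u+\dot Gy+o(1)\ge-C(1+|\dot G|)(E+o(1)),$$
where we used \eqref{bd}. Since $G$ is bounded and $\dot G\le C$, the integral of $|\dot G|$ over $[T_n,T_n+S]$ is bounded. As $E(T_n)\ge g(\sigma-\eta)-o(1)$, the function $E$ stays above a positive constant. This gives \eqref{trans}. The zeros of $v$ are therefore transversal. Near the $k$-th peak we have $y<0$, so the phase equals $k$. The continuity assertions follow.

Along a subsequence, the times $T_m$ converge, the functions $P_m,H_m,y_m$ converge locally uniformly (the last after $T_m$), and $v_m$ converges pointwise by Helly's theorem, since $\dot v_m\le C$. Lemmas~\ref{after} and~\ref{edge} give (C1) and (C3). Where the limit of $y$ is positive, $I\to0$, the flight equations hold in the limit, and $H=g(u)$.

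Let $t_0$ be a zero of the limit of $y$. By \eqref{trans}, near $t_0$ the strip $|v|\le c$ can be crossed at most once, downwards, and in a time $O(1/L)$. It must be crossed at a time $t_0+o(1)$, because $\dot y=-v+o(1)$ and $y\ge-o(1)$; when $t_0=T_m$ we also use $v(T_m)=b-\eta$. So $t_0$ is isolated and is the limit of exactly one peak. Continuity of $H$ gives the impact law. At the source we use $H(0)=g(\sigma)+\sigma a$ instead.

Near the $k$-th impact, $y>0$ implies $|v|>c$, so $|\theta-k|\le C\max(y,0)$. Hence the phase converges uniformly there too.
\end{proof}

\section{Existence of outbreaks with prescribed counts}\label{s3}

Let $\sigma=\sigma_0$. We attach the number $\nu=1$ to ordinary sites, and $\nu=2$ to the source, which has two neighbors infected after it. Let $\rho=\kappa+O(\kappa^2)$ be the root in $(0,1)$ of $\kappa(\rho+\rho^{-1}-2)=1$. Define
$$G_\nu=b+\nu\kappa(1-\rho)b,\qquad\alpha_\nu=\frac{G_\nu+\Lambda}3\qquad(\nu=0,1,2),$$
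and, for $\nu=1,2$ and $h\in[0,1]$,
\begin{align*}
\lambda_\nu(h)&=\frac1{\alpha_1}\Big[\alpha_1-\alpha_0+\frac{\nu\kappa G_1}{2b}\Big(\frac23-h\Big)\Big]=\frac\kappa\sigma\Big[b+\nu\Big(1-\frac32h\Big)\Big]+O(\kappa^2),\\
\lambda_0&=\frac{\alpha_2}{(1-\rho)\alpha_1}-1=\frac\kappa\sigma(2b+1)+O(\kappa^2).
\end{align*}
Let $J=[\frac1{100},\frac12]$ and $J_1=[\frac1{100},\frac1{50}]$. Since $\sigma<3/2$, there are nondegenerate compact intervals $J_2,J_3\subset J$ with
$$h(J_2)\subset\Big(\frac23,\frac{2+b}3\Big),\qquad h(J_3)\subset\Big(\frac{2\sigma}3,1\Big).$$
For small $\kappa$ we have $\sigma/3<\alpha_\nu<\min(0.334\sigma,1/2)$, $0<\lambda_0<0.01$ and $|\lambda_\nu|<0.01$. Moreover, for some $\lambda>0$ and $\nu=1,2$,
\begin{equation}\label{signs}
\lambda_2\ge\lambda_0/0.9\ \text{ on }h(J_1),\qquad\lambda_\nu\ge0\ \text{ on }h(J_2),\qquad\lambda_\nu\le-\lambda\ \text{ on }h(J_3).
\end{equation}
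In this section, constants may depend on $\sigma,\kappa,a_\pm$. They do not depend on $\tau$, on the integer $K$ below, on the chain, on the site, or on the index of an impact. The symbol $o(1)$ refers to $K\to\infty$ and is uniform in the same sense.

\subsection{Proof of Theorem~\ref{main} (i)}

We observe each site at the impacts of the next one. Put
$$\theta_{n,0}=0,\qquad\theta_{n,j}=\theta_n(t_{n+1,j})\quad(j\ge1).$$
When $n$ is fixed, we write $Q_j=\theta_{n,j+1}-\theta_{n,j}$ and $h_j=h(\theta_{n,j})$.

\begin{proposition}\label{key}
Let $\kappa$ be small enough. There are numbers $\tau(K)\to\infty$ and $\Theta(K)$, and functions $\Psi_{\nu,j}\in C^1([0,1])$ with $\Psi_{\nu,j}\asymp1$ and $\Psi_{\nu,j}'\asymp1/j$, with the following property. For every large integer $K$ and every site $n$ of a chain with $\tau=\tau(K)$, we have $t_{n+1,K}<T_{n+2}$ and:
\begin{enumerate}
\item[(a)] At an ordinary site, $|\theta_{n,1}-K-\frac14|\le\frac1{10}$. At the source, $\theta_{0,1}\asymp K^{1+\lambda_0}$, and the values of $\theta_{0,1}$ for $a=a_-$ and $a=a_+$ differ by at least $3$.
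\item[(b)] For $1\le j<K$,
$$Q_j=Q_{j-1}\Big(\Psi_{\nu,j}(h_j)+\frac{o(1)}j\Big)+O(1).$$
\item[(c)] For $1\le j<K$ we have $Q_j\asymp Q_{j-1}$ and $C^{-1}K^{0.9}\le Q_j\le CK^{1.1}$. If $1\le i<j<K$ and $\lambda'\le\lambda_\nu(h_l)\le\lambda''$ for $i\le l<j$, then
$$C^{-1}(j/i)^{\lambda'}\le Q_i/Q_j\le C(j/i)^{\lambda''}.$$
\item[(d)] If $Q_{K-1}\ge K/2$, then
$$\theta_{n+1,2}=\Theta(K)+\sum_{j=1}^{K-2}c_j\Big(h_j+h_{j+1}-\frac43\Big)+O(1),\qquad c_j\asymp\frac{K-1-j}{jK}\Big(\frac K{Q_j}\Big)^2 .$$
\end{enumerate}
\end{proposition}

Property (b) is the amplification of the phase, and (d) describes its transmission to the next site. We prove the proposition in Section~\ref{s32}, after deducing part (i) from it.

\begin{lemma}\label{transfer}
For each large $K$ there are an open neighborhood $\mathcal O$ of $(\sigma,\kappa,\tau(K))$ and a number $L_0$ such that the following holds for parameters in $\mathcal O\times(L_0,\infty)$. The numbers $\theta_{n,j}$ of the outbreak, for $n\ge0$ and $j\le K$, are continuous functions of $a\in[a_-,a_+]$. They satisfy {\rm(a)--(d)}, with $n=0$ as the source and with $\frac1{10},3,K/2$ replaced by $\frac15,2,K$. The implied constants remain independent of $K$.
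\end{lemma}

\begin{proof}
For suitable $\mathcal O$ and $L_0$, and for all $a$ and $n$, the vector $(\theta_{n,1},\dots,\theta_{n,K},\theta_{n+1,2})$ is defined and lies within $K^{-3}$ of the corresponding vector for a site of the same type in some chain with parameters $(\sigma,\kappa,\tau(K))$. Otherwise a sequence of counterexamples, with $n$ constant or tending to infinity, would contradict Lemma~\ref{limit}. By the same argument we may require that $t_{n+1,K}<T_{n+2}$, and that the chain has the same value of $a$ when $n=0$ and $a=a_\pm$. Errors of size $K^{-3}$ are absorbed in (a)--(d), by the bounds on $Q_j$ in (c). Continuity follows from Lemma~\ref{limit}.
\end{proof}

The set $\mathcal O\times(L_0,\infty)$, for one sufficiently large $K$, will be the open set of the theorem. Call a compact interval $\mathcal B\subset[a_-,a_+]$ \emph{$j$-free for site $n$} if $\theta_{n,j-1}$ varies by at most $1$ on $\mathcal B$ and $\theta_{n,j}(\mathcal B)=k+J$ for an integer $k$. We shall use the elementary fact that a continuous function on an interval maps some compact subinterval exactly onto any given compact interval of its range.

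\begin{lemma}\label{step}
There is $C_1$ such that the following holds for large $K$. Let $1\le j<K$, let $\mathcal B$ be $j$-free, and assume that $Q_{j-1}\ge C_1j$ on $\mathcal B$. For each $l\in\{1,2,3\}$, the interval $\mathcal B$ contains a $(j+1)$-free interval on which $\{\theta_{n,j}\}\in J_l$.
\end{lemma}

\begin{proof}
Take a subinterval that $\theta_{n,j}$ maps onto $k+J_l$. On it $h_j$ varies by a fixed positive amount, and $Q_{j-1}$ varies by at most $2$. By (b), $\theta_{n,j+1}$ varies by at least $c\min Q_{j-1}/j-C$. This exceeds $2$ if $C_1$ is large.
\end{proof}

We refer to this operation as \emph{choosing $J_l$ at step $j$}.

\begin{lemma}\label{next}
For large $K$ there is an integer $N$ with the following property. If $\mathcal B$ is $2$-free for a site $n\ge0$ and $\omega\in\{1,\dots,M\}$, then $\theta_{n+1,2}$ maps some compact subinterval of $\mathcal B$ onto $N+\omega+J$.
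\end{lemma}

\begin{proof}
We find one point of $\mathcal B$ where $\theta_{n+1,2}\le N$ and another where $\theta_{n+1,2}\ge N+M+1$.

For the first, choose $J_3$ at all steps $2,\dots,K-1$. By (a), (c) and \eqref{signs}, we have $Q_j\ge cKj^\lambda$ throughout the construction. So Lemma~\ref{step} applies at every step, $Q_{K-1}\ge K$, and $\sum c_j\le C\sum j^{-1-2\lambda}$. By (d), $\theta_{n+1,2}\le\Theta(K)+C_2$ on the final interval. We set $N=\lceil\Theta(K)+C_2\rceil$.

For the second point, we first define an index $j_1$. At an ordinary site, let $j_1=2$. At the source, choose $J_1$ at steps $2,3,\dots$, and stop at the first index $j_1$ such that $Q_{j_1-1}\le K$ somewhere on the current $j_1$-free interval. During this stage $Q_j\le CK^{1+\lambda_0}j^{-\lambda_0/0.9}$. Hence $j_1\le CK^{0.9}$, and these steps are allowed by Lemma~\ref{step}. In both cases, (c) gives
\begin{equation}\label{j1}
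Q_{j_1}\asymp K,\qquad Q_j\ge cK(j_1/j)^{\lambda_0}\quad(1\le j\le j_1).
\end{equation}

Let $S$ be a large integer, independent of $K$. Choose $J_2$ at steps $j_1,\dots,Sj_1$, and $J_3$ at the remaining steps up to $K-1$. By (c) and \eqref{signs},
$$Q_j\le CK\quad(j_1\le j\le Sj_1),\qquad Q_j\ge c(S)K(j/j_1)^\lambda\quad(j\ge j_1),$$
with $C$ independent of $S$. Thus $Q_j/j\ge c(S)(K/j_1)^\lambda\to\infty$. For large $K$ all steps are therefore allowed, and $Q_{K-1}\ge K$.

In (d), the terms with $j<j_1$ have a bounded sum, by \eqref{j1}. For $j\ge j_1$, the factor $h_j+h_{j+1}-\frac43$ is bounded below by a positive constant. For $j_1\le j\le Sj_1$ we have $c_j\ge c/j$. Hence
$$\theta_{n+1,2}\ge\Theta(K)+c\ln S-C,$$
with $c,C$ independent of $S$. We fix $S$ so that $c\ln S-C\ge C_2+M+2$, and then take $K$ large.
\end{proof}

By (a), the interval $[a_-,a_+]$ contains a $1$-free interval for the source. By Lemma~\ref{step}, it contains a $2$-free one. The subinterval given by Lemma~\ref{next} is $2$-free for site $n+1$, again by (a). Induction produces nested compact intervals, and at any point of their intersection
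\begin{equation}\label{itin}
\theta_{n,2}\in N+\omega_n+J\quad\text{for all }n\ge1 .
\end{equation}
This gives $N_n=N+\omega_n$ and proves part (i).\qed

\subsection{Proof of Proposition~\ref{key}}\label{s32}

We now work with chains only. At an ordinary site let $v_n^-=v_{n-1}$, and at the source let $v_0^-=0$. With $\Gamma_n=b+\nu\kappa v_{n+1}$, the flight equation is $\dot v_n=\Gamma_n+\kappa v_n^--\Lambda v_n$. The energy $E_n=g(u_n)+\Gamma_ny_n$ is continuous at the impacts of site $n$ and does not increase at those of site $n+1$. At other times,
\begin{equation}\label{energy}
\dot E_n=-(\Gamma_n+\Lambda)\frac{v_n^2}{u_n}+\dot\Gamma_ny_n+\kappa\frac{v_n^-v_n}{u_n}.
\end{equation}

\begin{lemma}\label{decay}
The function $\mathcal N_n=\sup_{m\le n}(v_m^2+y_m)$ is bounded by a constant, and $\mathcal N_n(t)\le Ce^{-0.6\sigma(t-s)}\mathcal N_n(s)$ for $t\ge s\ge T_n$.
\end{lemma}

\begin{proof}
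Boundedness is part of the definition of a chain. For $l\in(0,1]$ put $\mathcal E_m=E_m-lv_my_m$. This function has no upward jumps. By \eqref{energy},
$$\dot{\mathcal E}_m\le-\Big(\frac\sigma{u_m}-l\Big)v_m^2-l(b-v_m)y_m+C\kappa\big(v_m^2+y_m+(v_m^-)^2\big).$$
The constants in this proof are independent of small $\kappa$. For small $l$, we have $\mathcal E_m\asymp v_m^2+y_m$. Using $v_my_m\le by_m/2+Cv_m^2$, we get $\dot{\mathcal E}_m\le-c\mathcal E_m+C\kappa\mathcal E_{m-1}$, the last term being absent at the source. Gronwall's lemma gives exponential decay of $\mathcal N_n$ at some rate.

After a bounded time, all $|v_m|$ with $m\le n$ are thus below any prescribed constant. We can then take $l=2\sigma/3$. To leading order, $\mathcal E_m$ equals $v_m^2/2+by_m$, and the first two terms above equal $-\frac{2\sigma}3\mathcal E_m$. Hence $\dot{\mathcal E}_m\le-0.65\sigma\mathcal E_m+C\kappa\mathcal E_{m-1}$, and the lemma follows.
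\end{proof}

\noindent\emph{The most recently infected site.} We study site $n$ between $T_n$ and $T_{n+1}$, with the time origin at $T_n$. Let $A=\kappa\Delta-1$ act on bounded sequences indexed by $m\ge1$, with zero boundary value at $m=0$. Then $\|e^{tA}\|\le e^{-t}$. Let $\be=(1,0,\dots)$ and $\br=(\rho^m)_{m\ge1}$, so that $A\br=-\kappa\be$. Put
$$\mathbf p=(p_{n+m})_{m\ge1},\qquad x=\mathbf p-b\br-\kappa y_n\be .$$
Let $Y=y_{n-1}$ at an ordinary site, and $Y=0$ at the source. By (C1) and (C2), on the flights of $(y,v)=(y_n,v_n)$,
\begin{equation}\label{lead}
\dot y=-v,\qquad\dot v=G_\nu-\Lambda v-\nu\kappa(x\cdot\be+\kappa y)-\kappa\dot Y,\qquad\dot x=A(x+\kappa y\be).
\end{equation}
The function $x$ is continuous at impacts, and the ball $\|x\|\le1$ is invariant. It is convenient to continue this system, with the same $Y$ and the same impact law, until the first impact after time $1.01\tau$. The continuation agrees with the chain only up to time $\tau_n$. Denote its impacts by $0=t_1<t_2<\cdots$ and its take-off speeds by $w_k$. Put $\ell_k=t_{k+1}-t_k$ and $x_k=x(t_k)$.

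Suppose first that $Y=0$. For a flight with data $(w,x)$, rescale time and $v$ by $w$, and $y$ by $w^2$. We get a linear system that is smooth up to $w=0$, and whose landing is transversal. Therefore the duration and the next data have the form
$$\ell=w\mathcal T(w,x),\qquad\frac1{w'}=\frac1w+\mathcal U(w,x),\qquad x'=e^{\ell A}x+w^3\mathcal V(w,x).$$
The functions $\mathcal T,\mathcal U,\mathcal V$ are smooth, with bounded derivatives, for $0\le w\le\bar w$, $\|x\|\le1$ and small $\kappa\ge0$. For $x=0$, the quantity $v^2/2+G_\nu y$ decreases by $2\Lambda w^3/(3G_\nu)+O(w^4)$ during the flight. With the expansion of $\Phi$, this gives
$$\mathcal T(0,0)=2/G_\nu,\qquad\mathcal U(0,0)=2\alpha_\nu/G_\nu .$$
When $\kappa=0$, \eqref{energy} shows that $\mathcal U>0$ on all of $[0,\bar w]$. Hence $\mathcal T\asymp\mathcal U\asymp1$ for small $\kappa$.

Now suppose that $Y/w_k^2$ is small after $t_k$. Let $\bar Y_k$ be the mean of $Y$ on the $k$-th flight, and let $w_k^2W_k$ be its maximum there. Compare with the solution of the linear equations \eqref{lead} with $Y=0$ and the same data at $t_k$. On this flight, the differences in $v$ and in $y$ are, respectively,
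$$-\kappa(Y-Y(t_k))+O(w_k^3W_k)\qquad\text{and}\qquad\kappa\int_{t_k}^t(Y-Y(t_k))+O(w_k^4W_k).$$
The landing is thus delayed by $\kappa\ell_kw_k^{-1}(\bar Y_k-Y(t_k))+O(w_k^3W_k)$. The unperturbed acceleration is $2w_k/\ell_k+O(w_k)$. So the landing speed increases by $\kappa(2\bar Y_k-Y(t_k)-Y(t_{k+1}))+O(w_k^3W_k)$. We obtain
\begin{equation}\label{map}
\begin{aligned}
\ell_k&=w_k\mathcal T(w_k,x_k)+O(w_k^2W_k),\\
1/w_{k+1}&=1/w_k+\mathcal U(w_k,x_k)+f_k,\\
x_{k+1}&=e^{\ell_kA}x_k+w_k^3\mathcal V(w_k,x_k)+O(w_k^4W_k),
\end{aligned}
\end{equation}
where
\begin{equation}\label{fk}
f_k=\kappa w_k^{-2}\big(Y(t_k)+Y(t_{k+1})-2\bar Y_k\big)+O(w_kW_k)=O(W_k).
\end{equation}

\begin{lemma}\label{rate}
For large $\tau$, at every site and as long as $t_k\le1.01\tau$,
\begin{equation}\label{size}
w_k\asymp\ell_k\asymp e^{-\alpha_\nu t_k}\asymp\frac1k,\qquad\|x_k\|\le\frac C{k^2},\qquad W_k\le e^{-0.51\sigma\tau}.
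\end{equation}
Moreover $kw_k\,\mathcal U(0,0)\to1$ as $k,\tau\to\infty$. For solutions with $Y=0$, $\Phi(b/2)\le w_1\le\bar w$ and $\|x(0)\|\le1$, these statements hold for all $k$, and $\ln w_k+\alpha_\nu t_k$ converges, uniformly in the data and in small $\kappa\ge0$.
\end{lemma}

\begin{proof}
Assume that the bound on $W_j$ holds for $j<k$. By \eqref{map}, $w_j\asymp1/j$ and $\ell_j\asymp1/j$. So $w_j$ and $\|x_j\|$ decay exponentially in $t_j$ at some rate. Also
\begin{equation}\label{logw}
\ln(w_{j+1}/w_j)+\alpha_\nu\ell_j=O\big(\ell_j(w_j+\|x_j\|+W_j)\big),
\end{equation}
and the right sides have a bounded sum. Thus $w_k\asymp e^{-\alpha_\nu t_k}$. By Lemma~\ref{decay}, after $t_k$,
$$Y/w_k^2\le Ce^{-0.6\sigma(0.99\tau+t_k)+0.668\sigma t_k}\le Ce^{-0.52\sigma\tau}.$$
This closes the induction. Since $2\alpha_\nu<1$, the equation for $x$ gives $\|x(t)\|\le Ce^{-2\alpha_\nu t}$. The remaining assertions follow from \eqref{map} and \eqref{logw}.
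\end{proof}

We mark with a star the \emph{reference solution} of \eqref{lead}, defined by
$$\nu=1,\qquad Y=0,\qquad w_1^*=\Phi((1-\rho)b),\qquad x^*(0)=-(1-\rho)b\br .$$
It does not depend on $\tau$. We now choose
\begin{equation}\label{tauK}
\tau=\tau(K):=t_K^*+\frac{w_K^*}{2G_1},
\end{equation}
which is about a quarter of the way through its $K$-th flight. Then $K\asymp e^{\alpha_1\tau}$, and $W_k\ln K\le CK^{-3/2}$ by \eqref{size}.

\begin{lemma}\label{compare}
At the source, $\tau_0=\tau/(1-\rho)+C_3+o(1)$, where $C_3$ is independent of $a$. At an ordinary site, $\tau_n=\tau+O(K^{-2})$, $t_K<\tau_n<t_{K+1}$, and
\begin{equation}\label{close}
|t_k-t_k^*|+|w_k/w_k^*-1|+\|x_k-x_k^*\|\le CK^{-3/2}\qquad(k\le K+1).
\end{equation}
Furthermore,
\begin{equation}\label{shift}
t_K^*-t_K=\sum_{j=1}^{K-2}m_jf_j+O\Big(K^{-2}+\sum_{j<K}\frac{W_j}{j^2}\Big),\qquad m_j\asymp\frac{K-1-j}{jK}.
\end{equation}
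\end{lemma}

\begin{proof}
At any site $n$, (C1) gives $(P_{n+m})_{m\ge1}=A^{-1}\mathbf p+P_n\br$ before $T_{n+1}$. At time $T_{n+1}^-$, Lemma~\ref{rate} shows that $y_n$ and $\mathbf p-b\br$ are $O(e^{-2\alpha_\nu\tau_n})$. At the same time, (C3) gives $P_n=\Pi_n+b\tau_n+y_n=b\tau+\Pi_{n+1}+y_n$. Hence
$$(1-\rho)\Pi_{n+1}=\rho b\tau+b\,(A^{-1}\br)\cdot\be+O(e^{-2\alpha_\nu\tau_n}).$$
By (C3), the formulas for the gaps hold with error $o(1)$. Therefore $e^{-2\alpha_\nu\tau_n}\le CK^{-2}$ at every site, and they hold with error $O(K^{-2})$. It also follows that the data $(w_1,x(0))$ of each ordinary site are within $O(K^{-2})$ of the reference data.

At such a site put $Z_k=1/w_k-1/w_k^*$ and $X_k=\|x_k-x_k^*\|$. Note that $w_k-w_k^*=-w_kw_k^*Z_k$. By \eqref{map} and \eqref{size},
\begin{align}
\ell_k^*-\ell_k&=\frac2{G_1}w_kw_k^*Z_k+O\big(k^{-3}|Z_k|+k^{-1}X_k+k^{-2}W_k\big),\label{dl}\\
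Z_{k+1}&=Z_k+f_k+O\big(k^{-2}|Z_k|+X_k\big),\notag\\
X_{k+1}&\le(e^{-\ell_k^*}+Ck^{-3})X_k+Ck^{-4}(|Z_k|+W_k).\notag
\end{align}
Let $S_k=K^{-2}+\sum_{j\le k}j^{-2}(|Z_j|+W_j)$. Since $e^{t_j^*-t_k^*}\le C(j/k)^2$ for $j\le k$, the last two relations give
$$X_k\le Ck^{-2}S_{k-1},\qquad Z_k=\sum_{j<k}f_j+O(S_{k-1}).$$
Insert this in the definition of $S_k$. The discrete Gronwall lemma yields
$$S_k\le C\Sigma_k,\qquad|Z_k|\le Ck\Sigma_k,\qquad\text{where }\ \Sigma_k:=K^{-2}+\sum_{j\le k}\frac{W_j}j\le CK^{-3/2}.$$
Summing \eqref{dl}, we obtain
$$t_k^*-t_k=\frac2{G_1}\sum_{j<k}f_j\sum_{j<i<k}w_iw_i^*+O\Big(\sum_{j<k}j^{-2}\Sigma_j\Big).$$
The right side is $O(\Sigma_k)$. By induction, all $k\le K+1$ are within the range of Lemma~\ref{rate}, and \eqref{close} follows. The case $k=K$ gives \eqref{shift}. Finally, \eqref{tauK} and \eqref{close} give $t_K<\tau_n<t_{K+1}$.
\end{proof}

In particular $t_{n+1,K}<T_{n+2}$ for every $n$.

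\medskip
\noindent\emph{Proof of {\rm(a)}.} At an ordinary site, put
\begin{equation}\label{vs}
\varsigma=\frac1{2G_1}+\frac{t_K^*-t_K}{w_K^*}=\frac1{2G_1}+O(K^{-1/2}).
\end{equation}
By Lemma~\ref{compare}, $(\tau_n-t_K)/w_K=\varsigma+O(1/K)$. So at time $T_{n+1}$,
\begin{equation}\label{state}
v_n=w_K^*\big(G_1\varsigma-1+O(1/K)\big),\qquad y_n=(w_K^*)^2\big(\varsigma-G_1\varsigma^2/2+O(1/K)\big).
\end{equation}
Thus $\theta_{n,1}=K+\frac12-\frac12(1+3b/G_1)^{-1/2}+o(1)$. This proves the assertion when $\kappa$ is small.

At the source, let $D(a,\kappa)=\lim_k(\ln w_k+\alpha_2t_k)$. By Lemma~\ref{rate},
$$\theta_{0,1}=(1+o(1))\,\mathcal U(0,0)^{-1}e^{\alpha_2\tau_0-D(a,\kappa)}\asymp K^{1+\lambda_0}.$$
In view of the formula for $\tau_0$, it suffices to show that $D(a_+,\kappa)>D(a_-,\kappa)$. By uniform convergence, we need only check this for $\kappa=0$. In that case $w_1$ is an increasing function of $a$, and $\ell_k,w_{k+1}$ are increasing functions of $w_k$. So $t_k(a_+)-t_k(a_-)\ge\ell_1(a_+)-\ell_1(a_-)>0$ for $k\ge2$, while $w_k(a_+)/w_k(a_-)\to1$. The inequality follows.\qed

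\medskip
\noindent\emph{The site behind it.} We next study site $n$ after $T_{n+1}$, which becomes the time origin. From now on, $t_j,w_j,\ell_j,f_j,W_j$ refer to the ordinary site $n+1$, for which $Y=y_n$. Write $\Gamma=\Gamma_n$ and $r=\sqrt{2E_n}$. For $1\le j<K$ put
$$r_j^\pm=r(t_j^\pm),\qquad\eps_j=\frac{r_j^-}{w_j},\qquad\iota_j=\frac1{r_j^-}\sup_{[t_j,t_{j+1}]}|v_n^-|,$$
and, on $(t_j,t_{j+1})$,
$$\Omega_j(t)=\Big(\frac{\Gamma(t)}{\Gamma(t_j^+)}\Big)^{1/3}\exp\Big(-\frac13\int_{t_j}^t(\Gamma+\Lambda)\Big),\qquad B_j=\int_{t_j}^{t_{j+1}}\frac{\Gamma}{2\Omega_j}\asymp\frac1j .$$
Finally let
$$\chi_j(h)=\Big(\frac{b-\nu\kappa w_jh}{b+\nu\kappa\Phi^{-1}(w_j)h}\Big)^{1/2},\qquad\text{so that}\quad\chi_j\asymp1,\quad-\chi_j'\asymp\frac1j .$$
The next lemma is a form of the classical adiabatic invariance of the action.

\begin{lemma}\label{adia}
If $\eps_j$ and $\iota_j$ are small enough, then for $t\in(t_j,t_{j+1})$,
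\begin{gather}
r_j^+=r_j^-\chi_j(h_j)\big(1+O(\eps_j/j)\big),\qquad r(t)=r_j^+\Omega_j(t)\big(1+O((\eps_j+\iota_j)/j)\big),\label{amp}\\
Q_j=\frac{B_j}{r_j^+}\big(1+O(\iota_j/j)\big)+O(1)\asymp\frac1{\eps_j},\label{count}\\
W_j\le C\eps_j^2,\qquad f_j=\frac{\kappa\eps_j^2}{2b}\Big(h_j+h_{j+1}-\frac43+O(1/j+\eps_j)\Big).\label{back}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{hh},
\begin{equation}\label{rr}
r^2=(v_n^2+2by_n)\big(1+(\Gamma/b-1)h(\theta_n)\big)(1+O(r)).
\end{equation}
At $t_j$, the function $v_{n+1}$ jumps from $\Phi^{-1}(w_j)$ to $-w_j$. This gives the first formula in \eqref{amp}.

On $(t_j,t_{j+1})$, \eqref{energy} gives $|\dot r|\le C(r+|v_n^-|)$. So $r\asymp\eps_j/j$, and $\ln r$ is uniformly Lipschitz. Consider a complete flight of site $n$ in this interval. On it $\dot v_n=\Gamma+O(r)$, and both $\Gamma$ and $\dot\Gamma$ vary by $O(r)$. For $\dot\Gamma$, this follows from the equation of $v_{n+1}$, since $v_n=O(r)$ and $v_{n+2}$ is Lipschitz before $T_{n+2}$. Up to factors $1+O(r)$, the flight therefore lasts $2r/\Gamma$, and both $v_n^2$ and $\Gamma y_n$ have mean $r^2/3$. By \eqref{energy}, the mean of $\dot r/r$ on the flight is
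$$\frac13\Big(\frac{\dot\Gamma}\Gamma-\Gamma-\Lambda\Big)+O(r+\iota_j).$$
The two incomplete flights change $\ln r$ by $O(r)$. Summation gives the second formula in \eqref{amp}.

Each complete flight contributes $1+O(r)$ to $\int\Gamma/(2r)$, and there are $O(1/\eps_j)$ of them. So $Q_j=\int_{t_j}^{t_{j+1}}\Gamma/(2r)+O(1)$, which gives \eqref{count}.

Finally, $\Gamma=b+O(1/j)$ and $r=r_j^-(1+O(1/j))$ on the interval. The mean of $y_n$ is thus $(r_j^-)^2(1+O(1/j+\eps_j))/(3b)$. By \eqref{hh} and \eqref{rr}, $y_n(t_l)=(r_j^-)^2(h_l+O(1/j))/(2b)$ for $l=j,j+1$. Now \eqref{back} follows from \eqref{fk}.
\end{proof}

\noindent\emph{Proof of {\rm(c)}.} By Lemma~\ref{rate} applied to site $n$,
\begin{equation}\label{r1}
1/r_1^-=(1+o(1))\,\frac{2\alpha_\nu}{G_\nu}\,Q_0 .
\end{equation}
So $cK^{-1.01}\le\eps_1\le CK^{-1}$ by (a). Suppose that $K^{-1.1}\le\eps_j\le K^{-0.9}$. By Lemma~\ref{decay},
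$$\iota_j\le CjK^{1.1}e^{-0.3\sigma(1.98\tau+t_j)}\le CK^{-0.67}j^{0.11}\le K^{-1/2},$$
and Lemma~\ref{adia} applies. Since $v_{n+1}$ has zero integral over each of its flights,
$$\ln\Omega_j(t_{j+1}^-)=\frac{2\nu\kappa w_j}{3b}-\alpha_0\ell_j+O(j^{-2}),\qquad\ln\chi_j(h_j)=-\frac{\nu\kappa w_jh_j}b+O(j^{-2}).$$
Combine these with \eqref{amp}, \eqref{logw} and $w_j=G_1\ell_j/2+O(j^{-2})$. We find
$$\ln(\eps_{j+1}/\eps_j)=\lambda_\nu(h_j)\,\alpha_1\ell_j+O\big(j^{-2}+K^{-1/2}/j\big).$$
The errors have a bounded sum, and $\alpha_1(t_j-t_i)=\ln(j/i)+O(1)$. Hence
\begin{equation}\label{epsb}
cK^{-1.02}\le\eps_j\le CK^{-1}j^{0.01},
\end{equation}
and our assumption holds for all $j<K$ by induction. Part (c) follows from \eqref{count} and \eqref{r1}.\qed

\medskip
\noindent\emph{Proof of {\rm(b)}.} Define $B_j^*$, $\chi_j^*$ and $\Omega_j^*$ as $B_j$, $\chi_j$ and $\Omega_j(t_{j+1}^-)$, with the reference solution in place of site $n+1$. By \eqref{close} and the comparison preceding \eqref{map}, the $j$-th flights of these two motions differ by $O(K^{-3/2}/j)$ in duration and in velocity, time being counted from take-off. Each starred quantity therefore equals the unstarred one up to a factor $1+O(K^{-3/2})=1+o(1)/j$. For $j\ge2$, \eqref{amp} and \eqref{count} now give (b), with
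$$\Psi_{\nu,j}(h)=\frac{B_j^*}{B_{j-1}^*\,\Omega_{j-1}^*\,\chi_j^*(h)} .$$
For $j=1$ we use \eqref{r1} and take $\Psi_{\nu,1}=2\alpha_\nu B_1^*/(G_\nu\chi_1^*)$.\qed

\medskip
\noindent\emph{Proof of {\rm(d)}.} Insert \eqref{back} in \eqref{shift}. By \eqref{epsb}, $\sum_{j<K}\eps_j^2(j^{-2}+\eps_j/j)\le CK^{-2}$. Thus
\begin{equation}\label{resp}
t_K^*-t_K=\frac\kappa{2b}\sum_{j=1}^{K-2}m_j\eps_j^2\Big(h_j+h_{j+1}-\frac43\Big)+O(K^{-2}).
\end{equation}
Assume that $Q_{K-1}\ge K/2$. Then $v_n^2+y_n\le CK^{-4}$ at time $t_K$. At that time, Lemma~\ref{decay} bounds the same quantity at all earlier sites by $Ce^{-1.7\sigma\tau}\le CK^{-4}$. Applying that lemma again, we get $|v_n|\le CK^{-2}$ after $t_K$.

We now use Lemma~\ref{adia} for the next pair of sites $(n+1,n+2)$, with $j=1$ and $\nu=1$. For this pair $r_1^-\asymp1/K$, so $\iota_1\le C/K$. Moreover $\Gamma_{n+1}(T_{n+2}^+)=b-\kappa w_1^*+O(K^{-3/2})$. By \eqref{state} at site $n+1$,
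$$r_1^+=w_K^*\sqrt{F(\varsigma)}\,\big(1+O(1/K)\big),\qquad F(\varsigma):=1-(G_1-b+\kappa w_1^*)(2\varsigma-G_1\varsigma^2).$$
Hence (a) and \eqref{count} give
$$\theta_{n+1,2}=K+\frac{B_1^*}{w_K^*\sqrt{F(\varsigma)}}+O(1).$$
Let $\Theta(K)$ be the value of the first two terms at $\varsigma=1/(2G_1)$. Near this point $F>0$ and $F'<0$. By \eqref{vs} and the mean value theorem,
$$\theta_{n+1,2}=\Theta(K)+c'K^2(t_K^*-t_K)+O(1),\qquad c'\asymp1 .$$
Together with \eqref{resp} and $\eps_j\asymp1/Q_j$, this proves (d), and Proposition~\ref{key} follows.\qed

\section{Width and speed of the front}\label{s4}

We fix parameters in the open set constructed above and prove part (ii). Constants may now depend on all parameters. Taking $L_0$ large, we have $0\le t_{n,1}-T_n\le1$ by Lemma~\ref{limit}. The bounds on the gaps and the first limit in \eqref{width} then follow from Lemma~\ref{edge}.

\medskip
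\noindent\emph{The state behind the front.} Translate outbreaks by points $(n,t)$ with $t-t_{n,1}\to+\infty$. A subsequence converges to an entire solution of \eqref{sc}. By Lemma~\ref{after} and \eqref{bd}, it satisfies
$$e^{-C_0L}\le I_m\le3L,\qquad\sigma/(\Lambda+3L)\le u_m\le\sigma\qquad\text{on }\Z\times\R .$$
We must show that $(u_m,I_m)\equiv(1,b)$. As in \cite{KW,ZWL}, we use $V_m=g(u_m)+(b/L)g(I_m/b)$. By convexity of $g$,
$$\dot V_m\le-\sigma\frac{v_m^2}{u_m}+\kappa\Delta g(u)_m+\frac{\delta b}L\Delta g(I/b)_m .$$
Furthermore,
$$\frac d{dt}\big[v_m(I_m-b)\big]=-u_m(I_m-b)^2+(I_m-b)(\kappa\Delta v_m-\sigma v_m)+v_m(\delta\Delta I_m+Lv_mI_m).$$
Let $\mathcal H=\sum_me^{-\eps'|m|}\big(V_m+\eps v_m(I_m-b)\big)$. Choose $\eps>0$ small, and then $\eps'>0$ small. Then $\mathcal H$ is comparable to $\sum_me^{-\eps'|m|}(v_m^2+(I_m-b)^2)$. Summation by parts and Young's inequality give $\dot{\mathcal H}\le-c\mathcal H$. Since $\mathcal H$ is bounded on $\R$, it vanishes. This proves \eqref{width}.

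\medskip
\noindent\emph{The speed.} We return to the variables of \eqref{SI}. If $\lambda^*$ is the minimizer in \eqref{cstar}, comparison gives $i_n(t)\le ae^{-\lambda^*(n-c^*t)}$. Since $i_n(t_{n,1})$ is bounded below, $\liminf t_{n,1}/n\ge1/c^*$.

Let $0<c<c^*$, and suppose that $t_{n,1}-n/c\to+\infty$ along a sequence of $n$. Let $m_0$ minimize $t_{m,1}-m/c$ over $0\le m\le n$. As the gaps are bounded, $n-m_0\to\infty$. Also
\begin{equation}\label{slow}
t_{m,1}\ge t_{m_0,1}+(m-m_0)/c\qquad(m_0\le m\le n).
\end{equation}
For small $k>0$, define $l>0$ by $2d\sinh l\sin k=ck$. Put $\varphi(\xi)=e^{l\xi}\sin(k\xi)$ on $[0,\pi/k]$ and $\varphi=0$ elsewhere. Almost everywhere,
$$d\big(\varphi(\xi+1)+\varphi(\xi-1)-2\varphi(\xi)\big)-c\varphi'+(\beta-\mu-\gamma)\varphi\ge2\eps\varphi,$$
where $2\eps=2d(\cosh l\cos k-1)-cl+\beta-\mu-\gamma$. This number is positive for small $k$, because $c<c^*$.

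By \eqref{ahead} and \eqref{slow}, there is a constant $m_1$ such that $\beta(1-s_m(t_{m_0,1}+t))\le\eps$ whenever $0\le t\le(n-m_0)/c$ and $m\ge m_0+m_1+ct$. On this time interval, the function
$$\mathcal M(t)=\sum_mi_m(t_{m_0,1}+t)\,\varphi(m-m_0-m_1-ct)$$
satisfies $\dot{\mathcal M}\ge\eps\mathcal M$. It is bounded independently of $n$. On the other hand, $\mathcal M(1)$ is bounded below independently of $n$, since $\dot i\ge d\Delta i-(\mu+\gamma)i$ and $i_{m_0}(t_{m_0,1})$ is bounded below. This is a contradiction for large $n$. Hence $\limsup t_{n,1}/n\le1/c$ for all $c<c^*$, and part (ii) is proved.\qed

\section{Existence of chaotic transition fronts}\label{s5}

It remains to prove part (iii). We consider all outbreaks satisfying \eqref{itin} for some sequence of symbols, and allow the outbreak to vary along the sequences that define $\mathcal F$. The translates and their derivatives are uniformly bounded. So $\mathcal F$ is nonempty and compact, and the convergence holds in $C^1_{\rm loc}$ at each site.

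We use the scaled variables again. There are no peaks at site $n$ before $T_n$. On $[T_n,T_n+4\tau]$, which contains $t_{n+1,2}$, the zeros of $v_n$ are uniformly transversal by \eqref{trans}. These properties pass to the limit. Consequently the peaks in this range converge to the peaks of the limit, and they depend continuously on the element of $\mathcal F$. By the uniformity in part (ii), every element of $\mathcal F$ is a positive entire solution satisfying \eqref{width}. Moving the origin to $(1,t_{1,1})$ and to $(-1,t_{-1,1})$ defines two continuous maps of $\mathcal F$ into itself, inverse to each other.

By \eqref{itin}, the phase of site $n$ at time $t_{n+1,2}$ is not an integer. Hence $I_n\le1$ at that time, and this inequality also passes to the limit. At a peak we have $I_n\ge cL>1$. So $t_{n+1,2}$ is never a peak of site $n$. It follows that each $N_n$ converges along the sequences defining $\mathcal F$, is continuous on $\mathcal F$, and takes values in $N+\{1,\dots,M\}$. Moving the origin by one site shifts the sequence $(N_n)$.

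Finally, let $(\omega_n)_{n\in\Z}$ be given. For each $k\ge1$, part (i) provides an outbreak with $N_n=N+\omega_{n-k}$ for all $n\ge1$. Translate it by $(k,t_{k,1})$ and let $k\to\infty$ along a subsequence. The limit belongs to $\mathcal F$ and satisfies $N_n=N+\omega_n$ for all $n\in\Z$. The full shift on $M$ symbols is therefore a factor of the dynamics on $\mathcal F$, whose entropy is at least $\ln M$. This finishes the proof of Theorem~\ref{main}.\qed

\end{document}
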